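\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\quat}{\mathbb{H}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Harmonic spinors on the Davis manifold]{A short proof that the Davis hyperbolic 4-manifold admits harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof, checkable by hand, of the theorem of Ratcliffe, Ruberman and Tschantz that the Davis hyperbolic 4-manifold has a spin structure with at least 20 independent harmonic spinors. We obtain the spin structure from a parity argument, the fixed points of an isometry of order 5 from a Euclidean description of the gluing, and the hardest term of the fixed point formula from a congruence modulo 5. A brief extension gives the bound 24 of Ratcliffe and Tschantz.
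\end{abstract}

\maketitle

\section{Introduction}

A {\it harmonic spinor} on a closed Riemannian spin manifold $M$ is a spinor field annihilated by the Dirac operator. When $\dim M$ is even, the space of harmonic spinors is a sum $\HH=\HH^+\oplus\HH^-$, where $\HH^\pm$ consists of sections of the half-spinor bundle $\Sb^\pm$. Positive scalar curvature forces $\HH=\{0\}$ by a theorem of Lichnerowicz~\cite{Li}, whereas many hyperbolic surfaces carry harmonic spinors~\cite{H}. On a hyperbolic 4-manifold they cannot be detected by the ordinary index, which is zero. Ratcliffe, Ruberman and Tschantz~\cite{RRT} found them on the manifold constructed by Davis~\cite{D}. Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{RRT}]\label{T:20}
The Davis hyperbolic $4$-manifold has a spin structure for which $\dim_\CC\HH\ge 20$.
\end{theorem}

Ratcliffe and Tschantz~\cite{RT2} later improved the bound by computing the equivariant index of a group of order $28{,}800$. We recover their bound by considering one additional isometry.

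\begin{theorem}[\cite{RT2}]\label{T:24}
For the same spin structure, $\dim_\CC\HH\ge 24$.
\end{theorem}

As in \cite{RRT}, we lift an isometry $g$ to an automorphism $\hat g$ of the spin structure and apply a fixed point formula to
\begin{equation}\label{E:index}
\Spin(\hat g,M)=\tr(\hat g,\HH^+)-\tr(\hat g,\HH^-).
\end{equation}
Our isometry of order 5, its fixed point data, and the observation that its index forces the bound 20 all appear in \cite[\S 10.6]{RRT}. There they rest on a general theory of spinor bundles of hyperbolic manifolds and on extensive matrix calculations. We need neither, for three reasons.

First, the spin structure is constructed in \cite{RRT} by checking 144 ridge relations among 120 quaternionic matrices. We observe that symmetry makes all the lifted relators equal to the same sign. Their length is odd, so the sign can be removed without being computed.

Second, in the Klein model the gluing maps are Euclidean translations, while the isometry is multiplication by a complex scalar. A face containing a fixed point must therefore be parallel to a complex subspace. This locates all the fixed points.

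Third, we never study the action near the point where the 600 vertices of the 120-cell meet, which is treated in \cite{RRT} with a word of length twelve in the generators. Only the irrational part of its contribution matters. There are four possible values, and integrality excludes three.

The other ingredients are known. The use of odd order to settle the signs of local terms, and of integrality to constrain them, is standard; see \cite{AB2} and, for spin 4-manifolds, \cite{LN}. For the quaternionic description of the Davis manifold and its ridge cycles, see \cite{LM,RT1,RT2}. The odd length of the relators is used in \cite[\S 10.3]{RRT} to show that the symmetric spin structure is unique.

\subsection*{Outline}
In \S 2, we fix notation. In \S 3, we state the Atiyah--Bott formula in dimension 4. In \S 4, we describe the Davis manifold and prove the two theorems.

\section{Preliminaries}

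\subsection{The group $\Spin(4)$}
We regard the quaternions $\quat=\CC\oplus\CC{\bf j}$ as a complex vector space under left multiplication, with the complex orientation and the real inner product $\langle x,y\rangle=\re(x\bar y)$. The group $\Spin(4)=S^3\times S^3$ acts on $\quat$ by $(a,b)x=axb^{-1}$. Its positive and negative half-spin characters are $\tr a$ and $\tr b$, where $\tr q=2\re q$. (The opposite convention only changes the sign of \eqref{E:index}.) Every element is conjugate to a pair $(a,b)$ of unit complex numbers, and such a pair acts on $\CC\oplus\CC{\bf j}$ as
\begin{equation}\label{E:torus}
\mathrm{diag}(ab^{-1},\,ab).
\end{equation}

\subsection{Spin structures}\label{S:spin}
We use the Klein model of $H^4$ in the unit ball of $\quat$. In the group $\SO^+(4,1)$ of orientation preserving isometries, the stabilizer of $0$ is $\SO(4)$, acting linearly. Its preimage in the connected double cover $\Spin^+(4,1)$ is $\Spin(4)$.

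An oriented hyperbolic manifold $\Gamma\backslash H^4$ has oriented orthonormal frame bundle $\Gamma\backslash\SO^+(4,1)$. If a subgroup $\hat\Gamma$ of $\Spin^+(4,1)$ projects isomorphically onto $\Gamma$, then the principal $\Spin(4)$-bundle $\hat\Gamma\backslash\Spin^+(4,1)$ double covers the frame bundle equivariantly, and so is a spin structure. The normalizer of $\hat\Gamma$ acts on it by left multiplication.

\section{The equivariant index in dimension four}

Let $M$ be a closed Riemannian spin 4-manifold, and let $\hat g$ be an automorphism of the spin structure covering an isometry $g$ with finitely many fixed points. At a fixed point $p$, the differential $dg_p$ has no eigenvalue 1, since otherwise $g$ would fix a geodesic pointwise. In this situation the theorem of Atiyah and Bott (\cite[Theorem A]{AB1}; see also \cite[\S 8]{AB2}) states that
$$\Spin(\hat g,M)=\sum_{g(p)=p}\nu(p),\qquad
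\nu(p)=\frac{\tr(\hat g,\Sb_p^+)-\tr(\hat g,\Sb_p^-)}{|\det_\R(1-dg_p)|}.$$

With respect to a spin frame at $p$, the automorphism $\hat g$ acts by an element $(a,b)$ of $\Spin(4)$ lifting $dg_p$. We choose the frame so that $a,b\in\CC$, and call $(a,b)$ a {\it local pair} for $\hat g$ at $p$. As $a^{-1}(1-ab^{-1})(1-ab)=\tr a-\tr b$, the denominator of $\nu(p)$ is $(\tr a-\tr b)^2$ by \eqref{E:torus}. Hence $\tr a\ne\tr b$ and
\begin{equation}\label{E:local}
\nu(p)=\frac{1}{\tr a-\tr b}.
\end{equation}

\section{Harmonic spinors on the Davis manifold}

\subsection{The 120-cell and its gluing}
Put $\xi=e^{\pi{\bf i}/5}$ and $\zeta=\xi^2$. Let $I\subset S^3$ be the binary icosahedral group, conjugated so as to contain $\xi$. It has order 120, its elements of real part $\cos(\pi/5)$ form one conjugacy class $K$, and $I/\{\pm1\}\cong A_5$. For $r>0$, the polytope
$$P=\{x\in\quat:\langle x,u\rangle\le r\ \text{ for all } u\in I\}$$
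is a regular 120-cell. It has a side $S_u$ with outward normal $u$ for each $u\in I$, and two sides are adjacent when their normals make an angle of $\pi/5$. Thus its ridges, or 2-dimensional faces, are the regular pentagons
$$R(u,c)=S_u\cap S_{cu}\qquad(u\in I,\ c\in K).$$

Choose $r$ so that $P\subset H^4$ has hyperbolic dihedral angles $2\pi/5$. Let $g_u$ be the hyperbolic translation along $\R u$ taking $S_{-u}$ to $S_u$. Gluing the sides by these maps gives a closed oriented hyperbolic manifold, the {\it Davis manifold} $M$, in which all the vertices of $P$ become a single point $A$; see \cite{D,RT1}. We write $C$ for the image of the center $0$.

The map $g_u^{-1}$ is the hyperbolic reflection in $S_u$ followed by the reflection in $u^\perp$. The second reflection is the linear symmetry $x\mapsto x-2\langle x,u\rangle u=-u\bar xu$ of $P$. Therefore
\begin{equation}\label{E:translation}
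\text{$S_u$ is glued to $S_{-u}$ by the Euclidean translation $x\mapsto x-2ru$.}
\end{equation}
Since $c^5=-1$ for $c\in K$, the same reflection takes $u$ to $c^5u$ and $cu$ to $c^4u$. So this gluing takes $R(u,c)$ to $R(c^4u,c)$, and the cycle of ridges identified with $R(u,c)$ is
\begin{equation}\label{E:cycle}
R(u,c),\quad R(c^4u,c),\quad R(c^8u,c),\quad R(c^2u,c),\quad R(c^6u,c).
\end{equation}
By Poincar\'e's polyhedron theorem \cite[\S 11.2]{R}, we have $M=\Gamma\backslash H^4$, where $\Gamma$ is generated by the $g_u$ with defining relations
\begin{equation}\label{E:relations}
g_ug_{-u}=1,\qquad g_u\,g_{c^4u}\,g_{c^8u}\,g_{c^2u}\,g_{c^6u}=1\qquad(u\in I,\ c\in K).
\end{equation}

\subsection{A symmetric spin structure}

\begin{lemma}\label{L:spin}
The group $\Gamma$ lifts isomorphically to a subgroup $\hat\Gamma$ of $\Spin^+(4,1)$ that is normalized by the subgroup $I\times I$ of $\Spin(4)$.
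\end{lemma}

\begin{proof}
Write $g_u=\exp X_u$, where $X_u$ is an infinitesimal translation along $\R u$, and let $\tilde g_u$ be the exponential of $X_u$ in $\Spin^+(4,1)$. Then $\tilde g_u\tilde g_{-u}=1$, and conjugation by $(a,b)\in I\times I$ takes $\tilde g_u$ to $\tilde g_{aub^{-1}}$.

Let $w(u,c)$ be the word of length five in \eqref{E:relations}, evaluated on these lifts. It lies in the central kernel $\{\pm1\}$ of the double covering. Conjugation by $(a,b)$ takes it to $w(aub^{-1},aca^{-1})$. This action on $I\times K$ is transitive, so all the $w(u,c)$ equal the same sign $\epsilon$. The elements $\hat g_u=\epsilon\tilde g_u$ then satisfy \eqref{E:relations}, because $\epsilon^2=1$ and $\epsilon^5\cdot\epsilon=1$. Hence $g_u\mapsto\hat g_u$ extends to a homomorphism lifting the inclusion of $\Gamma$. Its image $\hat\Gamma$ is normalized by $I\times I$, which permutes the $\hat g_u$.
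\end{proof}

Give $M$ the corresponding spin structure. By \S\ref{S:spin}, the group $I=I\times\{1\}$ acts on it, covering the action on $M$ induced by left multiplication on $P$.

\subsection{An isometry of order 5}
Let $\phi$ and $\hat\phi$ denote the actions of $\zeta\in I$ on $M$ and on its spin structure. Note that $\hat\phi^5=1$.

\begin{lemma}\label{L:fixed}
The fixed points of $\phi$ are $A$, $C$, and $24$ further points. At each of the latter, $d\phi=\mathrm{diag}(\zeta,\zeta^3)$ in a suitable oriented orthonormal frame.
\end{lemma}

\begin{proof}
Clearly $\phi$ fixes $A$ and $C$. Suppose that $x\in P$ is identified with $\zeta x$, and let $E$ be the smallest face containing $x$, possibly $P$ itself. By \eqref{E:translation}, the face $\zeta E$ is a Euclidean translate of $E$. The linear subspace $V$ parallel to $E$ is therefore invariant under $\zeta$, and so is complex. Thus $\dim E$ is $0$, $2$ or $4$. Dimension $0$ gives $A$, and dimension $4$ gives only $C$.

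If $E=R(u,c)$, then the plane $V^\perp$ spanned by $u$ and $cu$ must be $\CC u$, so $c=\xi^{\pm1}$. Hence $E$ is one of the 120 distinct ridges $R_u=R(u,\xi)$. By \eqref{E:cycle}, these fall into 24 cycles
\begin{equation}\label{E:order}
R_u,\quad R_{\zeta^2u},\quad R_{\zeta^4u},\quad R_{\zeta u},\quad R_{\zeta^3u}.
\end{equation}
The interiors of the ridges in a cycle are identified by translations to one open pentagon in $M$. As $\zeta R_u=R_{\zeta u}$, the map $\phi$ preserves this pentagon and acts on it as multiplication by $\zeta$ followed by a translation. It is therefore the rotation by $2\pi/5$ about the center $B$ of the pentagon, for the complex orientation of $V$. This gives exactly 24 fixed points.

The normal plane to the pentagon at $B$ consists of five sectors of hyperbolic angle $2\pi/5$, one for each ridge in \eqref{E:order}. The orientations of $M$ and $V$ induce on each sector the complex orientation of $\quat/V\cong\CC u$. In the latter plane, the sector at $R_u$ is
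$$\{y\in\CC u:\langle y,\xi u\rangle\le0,\ \langle y,u\rangle\le0\}
=\{te^{{\bf i}\theta}u: t\ge0,\ 7\pi/10\le\theta\le3\pi/2\}.$$
Turning counterclockwise, we leave it through $S_u$ and enter the sector at $R_{\zeta^2u}$. So \eqref{E:order} lists the sectors in counterclockwise order. Since $d\phi_B$ takes the first to the fourth, it rotates the normal plane by $3\cdot2\pi/5$.
\end{proof}

\subsection{The equivariant index}
For $z\in\Q(\zeta)$, write $\re z=s+t\sqrt5$ with $s,t\in\Q$, and set $\ell(z)=t$. The map $\ell$ is $\Q$-linear. We have
\begin{equation}\label{E:traces}
\tr 1=2,\qquad \tr\zeta^{\pm1}=\frac{-1+\sqrt5}{2},\qquad \tr\zeta^{\pm2}=\frac{-1-\sqrt5}{2},
\end{equation}
so $\ell$ takes the values $0$ and $\pm1/4$ on the fifth roots of unity.

\begin{proof}[Proof of Theorem \ref{T:20}]
The eigenvalues of $\hat\phi$ on $\HH^\pm$ are fifth roots of unity. Hence \eqref{E:index} shows that
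$$N=4\,\ell\big(\Spin(\hat\phi,M)\big)$$
is an integer with $|N|\le\dim\HH$.

We now use \eqref{E:local}. Since $\hat\phi^5=1$, every local pair consists of fifth roots of unity. At $C$ the pair is $(\zeta,1)$. At each of the 24 points $B$, the two lifts of $\mathrm{diag}(\zeta,\zeta^3)$ are $\pm(\zeta^2,\zeta)$ by \eqref{E:torus}, so the pair is $(\zeta^2,\zeta)$. Therefore
$$\nu(C)=-\frac{5+\sqrt5}{10},\qquad \nu(B)=-\frac{2\sqrt5}{10}.$$
The term $\nu(A)$ is the reciprocal of a difference of two distinct numbers in \eqref{E:traces}, and so is one of
\begin{equation}\label{E:list}
\pm\frac{5+\sqrt5}{10},\qquad\pm\frac{5-\sqrt5}{10},\qquad\pm\frac{2\sqrt5}{10}.
\end{equation}
Thus $\ell(\nu(A))=e/10$ with $e\in\{\pm1,\pm2\}$. Summing over the fixed points gives
$$N=4\cdot\frac{-1-24\cdot2+e}{10}=\frac{2(e-49)}{5}.$$
As $N$ is an integer, $e=-1$. Hence $N=-20$ and $\dim\HH\ge20$.
\end{proof}

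\subsection{An isometry of order 10}
Let $\sigma$ and $\hat\sigma$ denote the actions of the central element $-1\in I$ on $M$ and on its spin structure.

\begin{proof}[Proof of Theorem \ref{T:24}]
Let $\HH_0$ and $\HH_1$ be the $+1$ and $-1$ eigenspaces of $\hat\sigma$ on $\HH$, and put
$$N_i=4\,\ell\big(\tr(\hat\phi,\HH_i^+)-\tr(\hat\phi,\HH_i^-)\big).$$
Then $N_0+N_1=-20$ and $N_0-N_1=4\,\ell(\Spin(\hat\sigma\hat\phi,M))$.

A fixed point of $\sigma\phi$ is also fixed by $(\sigma\phi)^6=\phi$. None of the 24 points $B$ is fixed by $\sigma\phi$, since $R_{-\zeta u}$ is not in the cycle \eqref{E:order}. So $\sigma\phi$ fixes only $A$ and $C$. At either point, $\hat\sigma$ acts by an element of $S^3\times S^3$ whose square is the identity, that is, by $(\pm1,\pm1)$. If $(a,b)$ is a local pair for $\hat\phi$, the local term for $\hat\sigma\hat\phi$ is therefore $\pm1/(\tr a\pm\tr b)$, where $\tr a\neq\tr b$. Up to sign, this is $1$, $(3\pm\sqrt5)/2$, or a number in \eqref{E:list}. Both local terms thus have $|\ell|\le1/2$. It follows that $|N_0-N_1|\le4$, and so $|N_0|\ge8$.

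The group $I$ acts on $\HH_0^\pm$ through $A_5$. At an element of order 5, the irreducible characters of $A_5$ are rational, except for the two of degree 3, whose values are $(1\pm\sqrt5)/2$. Hence $\dim\HH_0\ge\frac32|N_0|$. As before, $\dim\HH_1\ge|N_1|$. Therefore
\[\dim\HH\ge|N_0|+|N_1|+\tfrac12|N_0|\ge20+4=24.\qedhere\]
\end{proof}

These arguments give no upper bound, and so leave unanswered the question, raised in \cite{RRT}, of the exact dimension of $\HH$.

\begin{thebibliography}{99}

\bibitem{AB1} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes: I}, Ann. of Math. (2) \textbf{86} (1967), 374--407.

\bibitem{AB2} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes: II. Applications}, Ann. of Math. (2) \textbf{88} (1968), 451--491.

\bibitem{D} M. W. Davis, \emph{A hyperbolic 4-manifold}, Proc. Amer. Math. Soc. \textbf{93} (1985), 325--328.

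\bibitem{H} N. Hitchin, \emph{Harmonic spinors}, Advances in Math. \textbf{14} (1974), 1--55.

\bibitem{Li} A. Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris \textbf{257} (1963), 7--9.

\bibitem{LM} F. Lin and B. Martelli, \emph{Adjunction inequalities and the Davis hyperbolic four-manifold}, arXiv:2503.08536.

\bibitem{LN} X. Liu and N. Nakamura, \emph{Nonsmoothable group actions on elliptic surfaces}, arXiv:0712.2505.

\bibitem{R} J. G. Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Graduate Texts in Math. 149, Springer, 2006.

\bibitem{RRT} J. G. Ratcliffe, D. Ruberman and S. T. Tschantz, \emph{Harmonic spinors on the Davis hyperbolic 4-manifold}, arXiv:1803.06382.

\bibitem{RT1} J. G. Ratcliffe and S. T. Tschantz, \emph{On the Davis hyperbolic 4-manifold}, Topology Appl. \textbf{111} (2001), 327--342.

\bibitem{RT2} J. G. Ratcliffe and S. T. Tschantz, \emph{The $\hat G$-index of a spin, closed, hyperbolic manifold of dimension 2 or 4}, arXiv:2106.04642.

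\end{thebibliography}

\end{document}
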